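\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\tt d}}
\newcommand{\dG}{{\rm d}\Gamma}
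\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{Oscillator groups with isomorphic host algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semibounded unitary representations of an oscillator group with normalized central character and non-negative Hamiltonian are the representations of a single $C^*$-algebra, its host algebra. We classify these algebras for all separable standard oscillator groups, whatever the spectrum of the one-particle Hamiltonian $A$. A complete isomorphism invariant is a closed additive submonoid of $[0,\infty[$, taken up to scaling. It is generated by the essential spectrum of $A$ if $A$ has a spectral gap, and it is the whole half line otherwise. Hence all oscillator groups without a gap have the same host algebra, which we identify as R\o rdam's purely infinite AH-algebra. The method also applies to several commuting generators. It shows that, in a given space-time dimension, all free Bose fields containing a massless particle have the same $C^*$-algebra of representations obeying the spectrum condition.
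\end{abstract}

\tableofcontents

\section*{Introduction}

A smooth unitary representation $\pi$ of a Lie group is {\it semibounded} if the operators $i\dd\pi(x)$ have a common upper bound for $x$ in some non-empty open subset of the Lie algebra. Neeb and Zellner determined which generalized oscillator groups have non-trivial representations of this kind \cite[Thm.~5.9]{NZ13}. They are the groups that embed densely into a {\it standard} oscillator group
\[ G_A = \Heis(\cD^\infty(A),\omega)\rtimes \R, \]
where $A\geq 0$ is an injective selfadjoint operator on a complex Hilbert space $\fh$ and $\R$ acts by $e^{isA}$. This settles existence and leaves the problem of describing the set of all semibounded representations of $G_A$. In physical terms, one asks for all representations of the canonical commutation relations in which a given linear dynamics has a positive Hamiltonian.

If $A$ has a {\it gap}, i.e., $0\notin\Spec(A)$, then each of them restricts on the Heisenberg group to a multiple of the Fock representation. Uniqueness theorems of this type are classical (\cite{Ch68}, \cite{We69}). Without a gap the situation is very different. Massless free fields have positive energy representations of types II and III (\cite{DS82}, \cite{DFG84}), and Zellner found oscillator groups whose semibounded representation theory is not of type~I (\cite{Ze14}, as reported in \cite{NSZ17}). By Glimm's Theorem the irreducible representations then have no Borel parametrization. The object that one can still hope to determine is the {\it host algebra} $\cA_A$, which plays the role of the group $C^*$-algebra. Its representations are the semibounded representations of $G_A$ with central character $e^{iz}$ and Hamiltonian $H\geq0$. Such algebras exist by \cite{Ze15} and \cite{NSZ17}, but these constructions do not identify them. In this paper we determine $\cA_A$ up to isomorphism for every $A$ on a separable Hilbert space.

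The answer depends on very little of $A$. Let $S_A\subseteq[0,\infty[$ be the closed additive monoid generated by the essential spectrum of $A$ if $A$ has a gap, and put $S_A=[0,\infty[$ otherwise. Our first main result is that
\[ \cA_A\cong\cA_B \quad\Longleftrightarrow\quad S_B=\kappa S_A \ \text{ for some } \kappa>0 \]
(Theorem~\ref{thm:class}). If $S_A=S_B$, the isomorphism is implemented by a unitary operator between the two Fock spaces (Theorem~\ref{thm:iso}). It yields a bijection between the representations of $G_A$ and those of $G_B$ that preserves intertwining operators, generated von Neumann algebras, weak containment and ground state energies (Corollary~\ref{cor:equiv}).

In particular, there is only one gapless case. The operator $\sqrt{-\Delta}$ on $L^2(\R^3)$ and the diagonal operator with eigenvalues $2^{-k}$ lead to the same algebra. Our second main result identifies it:
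\[ 0\in\Spec(A)\quad\Longleftrightarrow\quad \cA_A\cong\cA_{[0,1]} \]
(Theorem~\ref{thm:gapless}). Here $\cA_{[0,1]}$ is the purely infinite AH-algebra of R\o rdam \cite{Ro04}, the unique separable, nuclear, stable $C^*$-algebra with ideal lattice $[0,1]$ that absorbs the Cuntz algebra $\cO_2$. As a consequence, every irreducible representation with ground state energy $0$ is the Fock representation composed with an approximately inner automorphism of $\cA_A$ (Corollary~\ref{cor:reps}).

Except for Theorem~\ref{thm:class}, the proofs work for $\R^d$ in place of $\R$, with the joint spectrum confined to a pointed cone. We present them in this generality, so that they cover free Bose fields with their full translation symmetry (Example~\ref{ex:fields}).

In Section~\ref{sec:1} we realize $\cA_A$ on Fock space. In Section~\ref{sec:2} we show that $A$ can be made diagonal without changing $\cA_A$, which exhibits $\cA_A$ as an inductive limit. The connecting maps are encoded by the partition functions $\prod_k(1-t^{\lambda_k})^{-1}$ of finitely many oscillators. The heart of the paper is Section~\ref{sec:3}, where we prove that these series approximately divide each other when the monoids agree. In Section~\ref{sec:4} we build almost central copies of $\cO_2$ from modes of small energy and apply Kirchberg's classification theorem.

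The closest earlier work on algebras of this kind is due to Georgescu \cite{Ge07}. For positive mass he computed the quotient of a related algebra on Fock space by the compact operators. Our description of the ideals parallels Katsura's for crossed products of $\cO_\infty$ by quasi-free actions \cite{Ka01} and the computation in \cite[\S2]{Ro04}. That only the generated monoid matters is analogous to the invariance of amplified graph algebras under transitive closure \cite{ERS12}. The back-and-forth scheme of Section~\ref{sec:3} is Elliott's approximate intertwining \cite{El93}, and almost central matrices are obtained by regrouping diagonal entries in \cite[\S5]{Ro04}.

\section{The host algebra of an oscillator group}\label{sec:1}

The main result of this section is Theorem~\ref{thm:host}. It states that the Fock representations alone already determine the host algebra.

Throughout, $C\neq\{0\}$ is a closed convex cone in $\R^d$ with $C\setminus\{0\}\subseteq\ ]0,\infty[^d$. Every non-zero closed convex cone containing no line has this form in suitable coordinates. The norm $|p|:=\sum_i|p_i|$ is additive on $C$, so that sums of closed subsets of $C$ are closed. We fix $c_0>0$ with $p_i\geq c_0|p|$ on $C$. Scalar products are linear in the first argument.

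\subsection{Semibounded representations}

\begin{defn}\label{def:1}
An {\it admissible tuple} is a tuple $A=(A_1,\dots,A_d)$ of strongly commuting selfadjoint operators on a separable Hilbert space $\fh\neq\{0\}$ with joint spectrum $\Spec(A)\subseteq C$, for which $|A|=\sum_iA_i$ is injective. We endow $V:=\cD^\infty(|A|)$ with its Fr\'echet topology and the form $\omega(v,w):=2\Ima\la|A|v,w\ra$, and consider the Fr\'echet--Lie group
\[ G_A:=\Heis(V,\omega)\rtimes_\gamma\R^d,\qquad \gamma(x)=e^{ix\cdot A}, \]
where $(z,v)(z',v')=(z+z'+\frac12\omega(v,v'),v+v')$ in $\Heis(V,\omega)$. We write $\Rep(A)$ for the class of smooth unitary representations $(\pi,\cH)$ of $G_A$ with
\[ \pi(z,0,0)=e^{iz}\mathbf 1,\qquad \pi(0,0,x)=e^{ix\cdot P},\qquad \Spec(P)\subseteq C. \]
The {\it Hamiltonian} of $\pi$ is $H:=|P|=\sum_iP_i$.
\end{defn}

\begin{rem}
For $d=1$ these are, up to conventions, the standard oscillator groups of \cite{NZ13}, and the conditions on $\pi$ are only a normalization. A semibounded factor representation that is non-trivial on the Heisenberg group has a non-trivial central character. After dualizing and rescaling $V$, this character is $e^{iz}$. Then $H$ is bounded from below, and a twist by a character of $\R$ gives $H\geq0$. Moreover, for a generalized oscillator group embedded in $G_A$ whose generator $\gamma'(0)$ has dense range, all semibounded representations extend uniquely to $G_A$. For these facts see \cite[\S2.3]{Ze15}.
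\end{rem}

Let $\cE:=|A|^{1/2}V$, with the topology transported from $V$. For $f=|A|^{1/2}v$ and $\pi\in\Rep(A)$ we put $W(f):=\pi(0,v,0)$, $\Phi(f):=\dd\pi(0,v,0)$ and $a^*(f):=\frac12(\Phi(f)-i\Phi(if))$. Then $a^*(f)$ is complex linear in $f$, we have $\Phi(f)=a^*(f)-a(f)$ with $a(f)$ antilinear, and
\begin{equation}\label{eq:weyl}
W(f)W(g)=e^{i\Ima\la f,g\ra}W(f+g),\qquad e^{ix\cdot P}W(f)e^{-ix\cdot P}=W(\gamma(x)f).
\end{equation}
The union $\fh_c$ of the spectral subspaces of $|A|$ for compact subsets of $]0,\infty[$ is dense in $\cE$.

\begin{ex}
Let $\cF=\cF(\fh)$ be the symmetric Fock space with vacuum $\Omega$ and Weyl operators $W_0(f)$, $f\in\fh$. For $p\in C$, the choice $W=W_0$, $P=\dG(A)+p$ defines an irreducible representation $\pi_p$. The matrix coefficient of the cyclic vector $\Omega$ is smooth, so that $\pi_p\in\Rep(A)$ by \cite[Cor.~7.3]{Ne10}.
\end{ex}

The next lemma is a variant of \cite[Lem.~5.7]{NZ13}.

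\begin{lem}\label{lem:energy}
For $\pi\in\Rep(A)$, $g\in\cE$ and $\xi\in\cH^\infty$, we have
\begin{equation}\label{eq:energy}
|\la\Phi(g)\xi,\xi\ra|\leq\la H\xi,\xi\ra+\big\||A|^{-1/2}g\big\|^2\|\xi\|^2 .
\end{equation}
Hence $-i\dd\pi(z,v,x)\geq z-\|v\|^2$ if all $x_i\geq1$, and $\pi$ is semibounded.
\end{lem}

\begin{proof}
By \eqref{eq:weyl},
$W(f)^*e^{isH}W(f)=e^{-i\Ima\la f,e^{is|A|}f\ra}W(e^{is|A|}f-f)e^{isH}$. Differentiation in $s=0$ gives
\[ 0\leq W(f)^*HW(f)=H-i\Phi(i|A|f)+\la|A|f,f\ra\quad\text{ on }\cH^\infty. \]
Applied to $\pm f$, this is \eqref{eq:energy} for $g=i|A|f$. These vectors $g$ include $\fh_c$, and both sides of \eqref{eq:energy} are continuous on $\cE$. The last assertion follows because $x\cdot P\geq H$ if all $x_i\geq 1$.
\end{proof}

We include a proof of the classical uniqueness theorem in the form we need.

\begin{lem}\label{lem:gap}
If $|A|\geq\eps>0$, then every $\pi\in\Rep(A)$ is equivalent to a representation on a space $\cF\otimes\cN$ with
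\[ W(f)=W_0(f)\otimes\mathbf 1,\qquad P=\dG(A)\otimes\mathbf 1+\mathbf 1\otimes Q,\qquad\Spec(Q)\subseteq C. \]
\end{lem}

\begin{proof}
Let $\cN$ be the orthogonal complement of all the spaces $a^*(f)\cH^\infty$, $f\in\cE$. It is invariant under $\R^d$, and we put $Q:=P|_\cN$. For $\psi\in\cN$ and $\xi\in\cH$ consider
\[ h(\tau):=e^{|\tau|^2\|f\|^2/2}\la W(\tau f)\xi,\psi\ra,\qquad\tau\in\mathbb C. \]
On $\cH^\infty$ we have $\partial_\tau W(\tau f)=(a^*(f)-\frac12\bar\tau\|f\|^2)W(\tau f)$ by \eqref{eq:weyl}. So $h$ is antiholomorphic for $\xi\in\cH^\infty$, and by density for all $\xi$. If also $\xi\in\cN$, then exchanging $\xi$ and $\psi$ shows that $h$ is holomorphic as well, hence constant. Thus $\la W(f)\xi,\psi\ra=e^{-\|f\|^2/2}\la\xi,\psi\ra$ on $\cN$, and $W_0(f)\Omega\otimes\psi\mapsto W(f)\psi$ defines an isometric intertwiner $\cF\otimes\cN\to\cH$. The complement of its range carries a representation in $\Rep(A)$ whose space $\cN$ is zero. It therefore remains to show that $\cH\neq\{0\}$ implies $\cN\neq\{0\}$.

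As $\cH^\infty$ is a core for $H$, \eqref{eq:energy} provides operators $Y(f)$, complex linear in $f$, with $\|Y(f)\|\leq c\|f\|$ for some constant $c$ and
\[ \la a^*(f)\xi,\psi\ra=\la Y(f)(1+H)^{1/2}\xi,(1+H)^{1/2}\psi\ra\quad\text{ for }\xi\in\cH^\infty,\ \psi\in\cD(H^{1/2}). \]
We extend $Y$ continuously to $\fh$. Analytic continuation of the relation $e^{isH}Y(f)=Y(e^{is|A|}f)e^{isH}$ gives, with $E:=\inf\Spec(H)$,
\[ \|e^{-sH}Y(f)\|\leq c\|f\|e^{-s(E+\eps)}\quad\text{ for } s>0. \]
So the range of $Y(f)$ lies in the spectral subspace of $H$ for $[E+\eps,\infty[$. The non-zero spectral subspace for $[E,E+\eps/2]$ is therefore contained in $\cN$.
\end{proof}

\subsection{Realization on Fock space}

We regard bounded functions $C\to B(\cF)$ as operators on $\bigoplus_{p\in C}\cF$, and write $P_0$ and $H_0$ for the generators of $\eta:=\bigoplus_p\pi_p$. For $\varphi\in C_0(C)$, the operator $\varphi(P_0)$ is the function $p\mapsto\varphi(\dG(A)+p)$. It is norm continuous and vanishes at infinity.

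\begin{defn}
The {\it host algebra} $\cA=\cA_A\subseteq C_0(C,B(\cF))$ is the $C^*$-algebra generated by the elements
\begin{equation}\label{eq:gen}
W_0(f)\varphi(P_0)W_0(g),\qquad f,g\in\cE,\quad\varphi\in C_0(C).
\end{equation}
\end{defn}

Let $\fd:=\cD(|A|^{-1/2})$, with the norm $\|f\|_*^2:=\|f\|^2+\||A|^{-1/2}f\|^2$. The inclusion $\cE\to\fd$ is continuous with dense range.

\begin{lem}\label{lem:cont}
For $\varphi\in C_0(C)$, the map $\fd\ni f\mapsto W_0(f)\varphi(P_0)$ is norm continuous. Further:
\begin{description}
\item[\rm(a)] In \eqref{eq:gen} we may replace $\cE$ by any dense subspace of $\fd$. In particular, $\cA$ is separable and $W_0(\fd)$ lies in the multiplier algebra $M(\cA)$.
\item[\rm(b)] $\eta\colon G_A\to{\rm U}(M(\cA))$ is strictly continuous, and the elements $\varphi(P_0)$, $\varphi\in C_c(C)$, contain an approximate identity of $\cA$.
\item[\rm(c)] For $f\in\fh_c$ and $\varphi\in C_c(C)$, both $a(f)\varphi(P_0)$ and $a^*(f)\varphi(P_0)$ lie in $\cA$.
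\end{description}
\end{lem}

\begin{proof}
The standard relations $\|a(f)\psi\|\leq\||A|^{-1/2}f\|\,\|H_0^{1/2}\psi\|$ and $\|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2$ on Fock space give
\[ \|(W_0(f)-\mathbf 1)(1+H_0)^{-1/2}\|\leq\|\Phi(f)(1+H_0)^{-1/2}\|\leq2\|f\|_*. \]
With \eqref{eq:weyl} we obtain the continuity for $\varphi\in C_c(C)$, and then for all $\varphi$. This implies (a). By \eqref{eq:weyl}, left multiplication by $\eta(g)$ maps a generator \eqref{eq:gen} to a multiple of a generator, which depends continuously on $g$. This proves the first part of (b). Integrating $\eta|_{\R^d}$ against a Dirac sequence shows that the products $\varphi(P_0)b$, $b\in\cA$, span a dense subspace, which gives the second part.

For (c), note that $a(f)$ and $a^*(f)$ change $H_0$ by a bounded amount. So there is a $\chi\in C_c(C)$ for which the bounded operator $b:=\Phi(f)\varphi(P_0)$ satisfies $\chi(P_0)b=b$. Then
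\[ \frac1r(W_0(rf)-\mathbf 1)\varphi(P_0)=\Big(\frac1r\int_0^rW_0(sf)\chi(P_0)\,ds\Big)b\longrightarrow b \]
in norm for $r\to0$. Hence $b\in\cA$, and the same holds with $if$ in place of~$f$.
\end{proof}

\begin{thm}\label{thm:host}
For each $\pi\in\Rep(A)$ there is a unique representation $\tilde\pi$ of $\cA$ that maps \eqref{eq:gen} to $W(f)\varphi(P)W(g)$. The assignment $\pi\mapsto\tilde\pi$ is a bijection from $\Rep(A)$ onto the non-degenerate representations of $\cA$. It preserves intertwining operators, and $\tilde\pi(\cA)''=\pi(G_A)''$.
\end{thm}

\begin{proof}
Let $\fh_\eps$ be the spectral subspace of $|A|$ for $[\eps,\infty[$. Let $b$ be a polynomial in generators with $f,g\in\cE\cap\fh_\eps$, and let $b_\eps\in C_0(C,B(\cF(\fh_\eps)))$ be the same polynomial formed for $A|_{\fh_\eps}$. Since $b_\eps(p)$ is the restriction of $b(p)$ to $\cF(\fh_\eps)$, we have $\|b_\eps\|\leq\|b\|$. We apply Lemma~\ref{lem:gap} to the restriction of $\pi$ to $G_{A|_{\fh_\eps}}$. It shows that the same polynomial formed for $\pi$ is the image of $b_\eps$ under the homomorphism
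\[ C_0(C)\otimes B(\cF(\fh_\eps))\to B(\cF(\fh_\eps)\otimes\cN),\qquad\varphi\otimes Y\mapsto Y\otimes\varphi(Q). \]
Its norm is therefore at most $\|b\|$. Letting $\eps\to0$ and using Lemma~\ref{lem:cont}(a), we obtain a representation $\tilde\pi$ of $\cA$. The asserted formula extends to all $f,g\in\cE$ by Lemma~\ref{lem:cont} and the strong continuity of $\pi$. It shows that $\tilde\pi$ is non-degenerate and that its extension to $M(\cA)$ satisfies $\tilde\pi\circ\eta=\pi$. This implies injectivity and the last sentence of the theorem.

Conversely, let $\rho$ be a non-degenerate representation of $\cA$. By Lemma~\ref{lem:cont}(b), $\pi:=\rho\circ\eta$ is a continuous representation with $\varphi(P)=\rho(\varphi(P_0))$ and $\Spec(P)\subseteq C$. Only smoothness remains to be shown. We use two results of \cite[Thm.~3.4 and \S2]{NSZ17} on a smooth representation $\eta$ of a Fr\'echet--Lie group. First, if the operators $i\dd\eta(x)$ are uniformly bounded from above for $x$ near $x_0$, then all smooth vectors of the one-parameter group generated by $x_0$ are smooth for $\eta$. Second, if the range of a bounded operator $Y$ consists of smooth vectors, then $g\mapsto\eta(g)Y$ is smooth in norm. By Lemma~\ref{lem:energy} they apply with $x_0=(0,0,(2,\dots,2))$ and $Y=e^{-H_0}$. So $g\mapsto\eta(g)e^{-H_0}\in\cA$ is smooth, and the dense range of $e^{-H}$ consists of smooth vectors for $\pi$.
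\end{proof}

\section{The connection with inductive limits}\label{sec:2}

In this section we reduce the study of $\cA_A$ to diagonal tuples and determine its ideals. The first step changes the group $G_A$, but not the host algebra.

\begin{prop}\label{prop:diag}
For each admissible tuple $A$ there is an admissible tuple $A'$ on $\fh$ with an orthonormal basis of joint eigenvectors, with the same spectrum and the same essential spectrum as $A$, and with $\cA_{A'}=\cA_A$.
\end{prop}

\begin{proof}
We use the Weyl--von Neumann--Berg Theorem for tuples (\cite{Vo76}, \cite[\S II.4, \S II.5]{Da96}): a bounded commuting selfadjoint tuple on a separable Hilbert space differs from a diagonalizable one with the same joint spectrum by compact operators of arbitrarily small norm. We apply it on the spectral subspace $\fh^j$ of $|A|$ for $[2^j,2^{j+1}[$, for each $j\in\Z$. We obtain a diagonalizable tuple $A'$ preserving the spaces $\fh^j$, for which $(A_i'-A_i)|_{\fh^j}$ is compact of norm at most $c_02^{j-|j|-1}$. Each non-zero point has a neighborhood meeting only finitely many of the spectra $\Spec(A|_{\fh^j})$. So the spectra of $A$ and $A'$ agree, and so do their essential spectra away from $0$. The point $0$ is no eigenvalue, so that it belongs to the essential spectrum whenever it belongs to the spectrum.

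On $\fh^j$, both $|A|$ and $|A'|$ lie between $2^j$ and $2^{j+1}$, and $A_i,A_i'\geq c_02^j$. Hence the spaces $\fd$ and $\fh_c$ are the same for $A$ and $A'$, and the situation is symmetric. The functions $(1+p_i)^{-1}$ generate $C_0(C)$. In view of Lemma~\ref{lem:cont}(a), it thus suffices to show that $(1+P'_{0,i})^{-1}\in\cA_A$ for each~$i$.

The operator
\[ K:=\bigoplus_jA_i^{-1/2}(A_i'-A_i)A_i^{-1/2}\big|_{\fh^j} \]
is compact with $\|K\|\leq\frac12$. Choose an orthonormal basis $(h_l)$ with $Kh_l=\tau_lh_l$ and each $h_l$ in some $\fh^j$. We put
\[ f_l:=A_i^{1/2}h_l\in\fh_c,\qquad Z:=(1+P_{0,i})^{-1/2}\in\cA_A,\qquad Y_l:=a(f_l)Z. \]
Then $\sum_lY_l^*Y_l=Z\,\dG(A_i)Z\leq\mathbf 1$. For $\varphi\in C_c(C)$, Lemma~\ref{lem:cont}(c) shows that $Y_l\varphi(P_0)$ and $\varphi(P_0)Y_l=(a^*(f_l)\bar\varphi(P_0))^*Z$ lie in $\cA_A$. So $Y_l\in M(\cA_A)$ by Lemma~\ref{lem:cont}(b). Since the eigenvalues of $K$ tend to $0$, the sum $N:=\sum_l\tau_lY_l^*Y_l$ converges in norm in $M(\cA_A)$, and $\|N\|\leq\frac12$. On the common form domain we have
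\[ \dG(A_i')-\dG(A_i)=\sum_l\tau_la^*(f_l)a(f_l), \]
that is, $1+P'_{0,i}=Z^{-1}(\mathbf 1+N)Z^{-1}$. Therefore $(1+P'_{0,i})^{-1}=Z(\mathbf 1+N)^{-1}Z\in\cA_A$.
\end{proof}

We call $A$ {\it diagonal} if an orthonormal basis $e_1,e_2,\dots$ of joint eigenvectors has been chosen. Let $\lambda_k\in C\setminus\{0\}$ be the eigenvalue of $e_k$, let $\fe_n$ be the span of the $e_k$ with $k\leq n$, and put $\cF_n:=\cF(\fe_n)$. With respect to $\cF=\cF_n\otimes\cF(\fe_n^\perp)$ and the occupation number basis of the second factor, we define an injective homomorphism
\begin{equation}\label{eq:iota}
\iota_n\colon C_0(C,\cK(\cF_n))\to C_0(C,B(\cF)),\qquad
\iota_n(F)(p):=\bigoplus_{(m_k)}F\Big(p+\sum_{k>n}m_k\lambda_k\Big).
\end{equation}
Here $(m_k)_{k>n}$ runs through the finitely supported sequences in $\N_0$. For $n<n'$ we have $\iota_n=\iota_{n'}\circ\alpha_{n,n'}$, where $\alpha_{n,n'}$ is given by the same formula with $n<k\leq n'$.

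\begin{prop}\label{prop:limit}
If $A$ is diagonal, then $\cA_A$ is the closure of the increasing union of the images of the maps $\iota_n$. For every admissible $A$, the algebra $\cA_A$ is nuclear and stable.
\end{prop}

\begin{proof}
As $\dG(|A|)$ has compact resolvent on $\cF_n$, the generators \eqref{eq:gen} with $f,g\in\fe_n$ lie in the image of $\iota_n$. Since $\bigcup_n\fe_n$ is dense in $\fd$, they generate $\cA_A$. Conversely, the projection $E_n$ of $\cF_n$ onto the vacuum is a constant multiple of $\int_{\fe_n}e^{-\|f\|^2/2}W_0(f)\,df$. By Lemma~\ref{lem:cont} it follows that $\iota_n(\varphi E_n)=(E_n\otimes\mathbf 1)\varphi(P_0)\in\cA_A$. The operators $W_0(f)E_nW_0(g)$, $f,g\in\fe_n$, span a dense subspace of $\cK(\cF_n)$, so that the image of $\iota_n$ lies in $\cA_A$.

An inductive limit of nuclear algebras is nuclear. By \eqref{eq:iota}, the algebra $\cK(\cF_1)$ splits off as a tensor factor, which gives stability. Proposition~\ref{prop:diag} removes the assumption that $A$ is diagonal.
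\end{proof}

\begin{defn}
For $M\subseteq C$, let $\la M\ra$ be the smallest closed submonoid of $(C,+)$ containing $M$. The {\it essential monoid} of $A$ is
\[ S=S_A:=\bigcap_{r>0}\big\la\,\Spec_{\rm ess}(A)\cup\{p\in\Spec(A)\colon|p|<r\}\,\big\ra . \]
\end{defn}

If $A$ has a gap, i.e., $0\notin\Spec(A)$, then $S_A=\la\Spec_{\rm ess}(A)\ra$. For $d=1$ and $0\in\Spec(A)$ we have $S_A=[0,\infty[$, because $0$ is not isolated in the spectrum. Proposition~\ref{prop:diag} does not change $S_A$.

\begin{lem}\label{lem:tail}
Let $A$ be diagonal and $S_n:=\la\lambda_k\colon k>n\ra$.
\begin{description}
\item[\rm(a)] $S=\bigcap_nS_n$.
\item[\rm(b)] If $0\in\Spec(A)$, then $S$ contains a ray.
\item[\rm(c)] Let $R,\delta>0$. For all sufficiently large $k$ with $|\lambda_k|\leq2R$, there is a $\tilde\lambda_k\in S$ with $|\lambda_k-\tilde\lambda_k|\leq\delta|\lambda_k|$.
\end{description}
\end{lem}

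\begin{proof}
(a) The monoid $S_n$ contains $\Spec_{\rm ess}(A)$ and all spectral points with $|p|<\min_{k\leq n}|\lambda_k|$, so that $S\subseteq S_n$. Conversely, let $s\in\bigcap_nS_n$ and $r>0$. Write $s=\lim s_n$, where $s_n$ is a finite sum of eigenvalues $\lambda_k$ with $k>n$. The number of summands of norm at least $r$ is bounded. Along a subsequence this number is constant and each of these summands converges to a point of $\Spec_{\rm ess}(A)$. The sums of the remaining terms then converge in $\la p\in\Spec(A)\colon|p|<r\ra$. Hence $s\in S$.

(b) If $\lambda_k\to0$ and $\lambda_k/|\lambda_k|\to e$ along a subsequence, then, for $r\geq 0$, the point $re=\lim\lfloor r/|\lambda_k|\rfloor\lambda_k$ lies in every $S_n$.

(c) Otherwise the assertion fails along a subsequence on which $\lambda_k\to\lambda$ and $\lambda_k/|\lambda_k|\to e$. But we can take $\tilde\lambda_k=\lambda$ if $\lambda\neq0$, and $\tilde\lambda_k=|\lambda_k|e$ if $\lambda=0$, by the proof of (b).
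\end{proof}

\begin{ex}\label{ex:monoid}
(a) If $S_A=\{0\}$, then $\cA_A=C_0(C,\cK(\cF))$. In fact, $|A|$ and hence $\dG(|A|)$ have compact resolvent, which gives ``$\subseteq$''. If $F$ vanishes for $|p|\geq R$ and $|\lambda_k|>R$ for all $k>n$, then $\iota_n(F)=F\oplus0$ on $\cF=\cF_n\oplus\cF_n^\perp$. This gives ``$\supseteq$''.

(b) Every closed submonoid $S\neq\{0\}$ of $C$ is an essential monoid. We take a diagonal tuple whose eigenvalues form a dense subset of $S\setminus\{0\}$, each with infinite multiplicity.
\end{ex}

For a closed subset $X\subseteq C$ we put $I_X:=\{b\in\cA\colon b|_X=0\}$. In particular, $I_{\{p\}}=\ker\tilde\pi_p$.

\begin{prop}\label{prop:ideals}
We have $I_X=I_{X+S}$, and $X\mapsto I_X$ is an order reversing bijection from the closed sets $X\subseteq C$ with $X+S=X$ onto the closed ideals of $\cA$. The map $p\mapsto I_{\{p\}}=I_{p+S}$ is a bijection $C\to\Prim(\cA)$.
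\end{prop}

\begin{proof}
We may assume that $A$ is diagonal. A closed ideal $I$ is determined by the ideals $\iota_n^{-1}(I)$, hence by their zero sets $X_n\subseteq C$. By \eqref{eq:iota}, the zero sets for $I_X$ are the sets $X+S_n$. A compactness argument gives $\bigcap_n(X+S_n)=X+S$. Hence $I_X=I_{X+S}$, and $X+S$ can be recovered from $I_X$.

For an arbitrary closed ideal $I$, the formula for $\alpha_{n,m}$ shows that
\[ X_n=X_m+\la\lambda_{n+1},\dots,\lambda_m\ra\quad\text{ for } m>n. \]
So the sets $X_n$ decrease and $X_n+S_n=X_n$. Put $X:=\bigcap_nX_n$. Any $x\in X_n$ can be written as $x_m+s_m$ with $x_m\in X_m$ and $s_m\in S_n$, and a convergent subsequence yields $x\in X+S_n$. Therefore $X_n=X+S_n$ and $I=I_X$.

The ideals $I_{\{p\}}$ are primitive and pairwise different. Conversely, let $I_X$ be primitive, hence prime, with $X+S=X$. Choose $p\in X$ of minimal norm. For $r>0$, the set $X$ is the union of the closed $S$-invariant sets
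\[ \{q\in X\colon|q-p|\leq r\}+S\quad\text{ and }\quad\{q\in X\colon|q-p|\geq r\}+S. \]
By primeness it equals one of them, and the second one does not contain $p$. Letting $r\to0$, we obtain $X=p+S$.
\end{proof}

\begin{defn}
The {\it support} $\supp(\pi)$ of $\pi\in\Rep(A)$ is the closed $S$-invariant set $X$ with $\ker\tilde\pi=I_X$.
\end{defn}

\begin{rem}\label{rem:supp}
Inclusion of supports means weak containment. From $\|\tilde\pi(b)\|=\sup_{p\in\supp(\pi)}\|b(p)\|$, applied to $b=\varphi(P_0)$, we get
\[ \Spec(P)=\supp(\pi)+\Spec(\dG(A)). \]
So $\inf\Spec(H)=\min\{|p|\colon p\in\supp(\pi)\}$, and $\supp(\pi)=\Spec(P)$ if $S=C$.
\end{rem}

\section{Isomorphisms of host algebras}\label{sec:3}

The two main results of this section are the Isomorphism Theorem~\ref{thm:iso} and, for $d=1$, the Classification Theorem~\ref{thm:class}. We first isolate the combinatorial part of the argument.

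\subsection{Divisibility of partition functions}

Let $\Lambda$ be the ring of formal series $\mu=\sum_{s\in C}\mu_st^s$ with integer coefficients, only finitely many of which are non-zero in each bounded set. The relation
\[ \mu\equiv_R\nu\quad:\Longleftrightarrow\quad\mu_s=\nu_s\ \text{ for }|s|\leq R \]
is a ring congruence. Let $\Lambda^+$ consist of the series with non-negative coefficients and $\mu_0=1$, and $\Lambda_S^+$ of those among them that are supported in $S$. Both sets are closed under products. We view $\mu\in\Lambda^+$ as a family of points in which $s$ occurs $\mu_s$ times. We write $\mu\sim_\delta\nu$ if there is a bijection $s\mapsto s'$ from the family $\mu$ to the family $\nu$ with $|s-s'|\leq\delta|s|$. Since the norm is additive on $C$, this relation is compatible with products.

For $c\in C\setminus\{0\}$ we put $\zeta(c):=(1-t^c)^{-1}=\sum_{k\geq0}t^{kc}$. Then $|c-c'|\leq\delta|c|$ implies $\zeta(c)\sim_\delta\zeta(c')$. For a diagonal tuple, the translations occurring in $\alpha_{n,m}$ form the family
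\[ \mu_{n,m}:=\prod_{n<k\leq m}\zeta(\lambda_k). \]
The next lemma says that every element of $\Lambda_S^+$ approximately divides these series.

\begin{lem}\label{lem:div}
Let $A$ be diagonal with $\dim\fh=\infty$, and let $R>0$ and $0<\delta\leq\frac16$. There is an $n_0$ with the following property. For every $n\geq n_0$, every $\rho\in\Lambda_S^+$ and all sufficiently large $m$, there exist $\rho'\in\Lambda_S^+$ and $\nu_1,\nu_2,\nu_3\in\Lambda^+$ with
\[ \mu_{n,m}\equiv_R\nu_1,\qquad\nu_1\sim_\delta\nu_2,\qquad\nu_3\sim_{3\delta}\nu_2,\qquad\nu_3\equiv_R\rho\rho'. \]
\end{lem}

\begin{proof}
Choose $n_0$ such that the points $\tilde\lambda_k\in S\setminus\{0\}$ of Lemma~\ref{lem:tail}(c) exist for all $k>n_0$ with $|\lambda_k|\leq2R$.

{\bf Step 1.} We expand $\rho$ as an Euler product. The monoid generated by the support of $\rho$ has only finitely many elements of norm at most $R$. If the non-constant terms of lowest norm in a series with constant term $1$ are $e_st^s$, then multiplication by $\prod_s\zeta(s)^{-e_s}$ removes them and changes only terms of larger norm otherwise. After finitely many such steps we get $\rho\equiv_R\prod_s\zeta(s)^{e_s}$, a finite product with $e_s\in\Z$, $s\in S$ and $0<|s|\leq R$. Moving the factors with $e_s<0$ to the left, we find $\tau\in\Lambda_S^+$ and $c_1,\dots,c_N\in S$ with $0<|c_i|\leq R$ and
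\[ \rho\tau\equiv_R\zeta(c_1)\cdots\zeta(c_N). \]

{\bf Step 2.} By Lemma~\ref{lem:tail}(a), we can successively choose pairwise disjoint finite sets $J_i$ of indices larger than $n$ and sums
\[ c_i'=\lambda_{k_1}+\dots+\lambda_{k_r}\quad\text{ with }\quad\{k_1,\dots,k_r\}=J_i,\quad|c_i-c_i'|\leq\delta|c_i|. \]
Repetitions among the $k_l$ are allowed. We have $|\lambda_{k_l}|\leq|c_i'|\leq2R$, so that $\tilde c_i:=\tilde\lambda_{k_1}+\dots+\tilde\lambda_{k_r}\in S$ is defined. It satisfies
\[ |c_i-\tilde c_i|\leq\delta|c_i|+\delta|c_i'|\leq3\delta|c_i|. \]
With $s_l:=\tilde\lambda_{k_1}+\dots+\tilde\lambda_{k_{l-1}}$ we have the telescoping sum $1-t^{\tilde c_i}=\sum_lt^{s_l}(1-t^{\tilde\lambda_{k_l}})$. It gives
\begin{equation}\label{eq:tele}
\zeta(\tilde c_i)^{-1}\prod_{k\in J_i}\zeta(\tilde\lambda_k)=\sum_{l=1}^rt^{s_l}\prod_{k\in J_i\setminus\{k_l\}}\zeta(\tilde\lambda_k)\in\Lambda_S^+.
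\end{equation}

{\bf Step 3.} Let $m>n$ exceed all elements of the $J_i$, and let $J$ be the set of all $k$ with $n<k\leq m$ and $|\lambda_k|\leq2R$. We put $\nu_1:=\prod_{k\in J}\zeta(\lambda_k)$ and $\nu_2:=\prod_{k\in J}\zeta(\tilde\lambda_k)$. By \eqref{eq:tele}, $\nu_2=\sigma\prod_i\zeta(\tilde c_i)$ for some $\sigma\in\Lambda_S^+$. Now $\nu_3:=\sigma\prod_i\zeta(c_i)$ and $\rho':=\sigma\tau$ have the required properties.
\end{proof}

\subsection{The Isomorphism Theorem}

Let $\cB:=C_0(C,\cK(\ell^2))$. We write $L_R$ for the set of all $F\in\cB$ that vanish for $|p|\geq R$ and satisfy $\|F(p)-F(q)\|\leq R|p-q|$. The union of the increasing sets $L_R$ is dense in $\cB$.

\begin{defn}
Let $\mu=(s_i)\in\Lambda^+$. A {\it standard map of type $\mu$} is an endomorphism of $\cB$ of the form
\[ \theta(F)(p)=\sum_iu_iF(p+s_i)u_i^*, \]
where the $u_i$ are isometries of $\ell^2$ with orthogonal ranges. If $\mu$ is a finite family, we also require that $\mathbf 1-\sum_iu_iu_i^*$ has infinite rank. We write $u(\theta)$ for the isometry belonging to the point $0$.
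\end{defn}

Standard maps are isometric and preserve each $L_R$, and $u(\theta)^*\theta(F)(p)u(\theta)=F(p)$. The composition of standard maps of types $\mu$ and $\nu$ is standard of type $\mu\nu$, with $u(\theta'\theta)=u(\theta')u(\theta)$.

\begin{lem}\label{lem:conj}
Let $\theta,\theta'$ be standard maps of types $\mu,\nu$. If $\mu\sim_\delta\nu$ with $\delta\leq\frac12$, then there is a unitary $y$ on $\ell^2$ with $yu(\theta)=u(\theta')$ and
\[ \|y\theta(F)y^*-\theta'(F)\|\leq2\delta R^2\quad\text{ for all } F\in L_R. \]
If $\mu\equiv_R\nu$, the same holds with $0$ on the right hand side.
\end{lem}

\begin{proof}
In the first case, consider the finitely many matched pairs $(s_i,s_i')$ with $|s_i|\leq R$ or $|s_i'|\leq R$. They satisfy $|s_i|\leq2R$, hence $|s_i-s_i'|\leq2\delta R$, and $(0,0)$ is among them. In the second case, match the points of norm at most $R$ with their equals. The ranges of the corresponding isometries have infinite dimensional complements on both sides. So there is a unitary $y$ with $yu_i=u_i'$ for all these pairs. The remaining points have norm larger than $R$ and contribute nothing to $\theta(F)$ and $\theta'(F)$.
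\end{proof}

\begin{thm}[Isomorphism Theorem]\label{thm:iso}
For admissible tuples $A$ on $\fh_A$ and $B$ on $\fh_B$, the following are equivalent:
\begin{description}
\item[\rm(a)] $S_A=S_B$.
\item[\rm(b)] There is a unitary $T\colon\cF(\fh_A)\to\cF(\fh_B)$ for which $\Theta(b)(p):=Tb(p)T^*$ defines an isomorphism $\cA_A\to\cA_B$.
\item[\rm(c)] There is an isomorphism $\cA_A\to\cA_B$ that maps $I_X$ onto $I_X$ for every closed $X\subseteq C$.
\end{description}
\end{thm}

\begin{proof}
(b)$\Rightarrow$(c) is clear. (c)$\Rightarrow$(a) follows from Proposition~\ref{prop:ideals}, which shows that $q\in S$ is equivalent to $I_{\{0\}}\subseteq I_{\{q\}}$.

(a)$\Rightarrow$(b): Put $S:=S_A=S_B$. By Example~\ref{ex:monoid}(a) and Proposition~\ref{prop:diag}, we may assume that $S\neq\{0\}$ and that $A$ and $B$ are diagonal. Then $\fh_A$ and $\fh_B$ are infinite dimensional. We identify all spaces $\cF_n$, $n\geq1$, with $\ell^2$, so that $\alpha_{n,m}$ is a standard map of type $\mu_{n,m}$.

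{\bf Step 1.} We choose positive integers $n_j$ with $n_{j+2}>n_j$, where odd $j$ refer to $A$ and even $j$ to $B$. Each $n_j$ is taken at least as large as the number $n_0$ of Lemma~\ref{lem:div} for the respective tuple, $R=j$ and $\delta=2^{-j}/(8j^2)$. We abbreviate $\beta_j:=\iota_{n_j}$ and $\alpha_j:=\alpha_{n_j,n_{j+2}}$, and write $w_j$ for the inclusion of $\ell^2=\cF_{n_j}$ into the respective Fock space. Then
\[ \beta_{j+2}\alpha_j=\beta_j,\qquad w_{j+2}u(\alpha_j)=w_j,\qquad w_j^*\beta_j(F)(p)w_j=F(p). \]
Along with the $n_j$ we construct standard maps $\theta_j$ of types $\rho_j\in\Lambda_S^+$ with
\begin{equation}\label{eq:inter}
u(\theta_{j+1})u(\theta_j)=u(\alpha_j),\qquad\|\theta_{j+1}\theta_j(F)-\alpha_j(F)\|\leq2^{-j}\quad\text{ for } F\in L_j.
\end{equation}
We start with any admissible $n_1,n_2$ and any $\theta_1$ of type $\rho_1=1$. Given $\theta_j$, Lemma~\ref{lem:div} with $n=n_j$ and $\rho=\rho_j$ provides an arbitrarily large $n_{j+2}:=m$ and $\rho_{j+1}:=\rho'$. Let $\theta$ be a standard map of type $\rho_{j+1}$. We pass from $\theta\theta_j$ to $\alpha_j$ through standard maps of types $\nu_3,\nu_2,\nu_1$, using Lemma~\ref{lem:conj} four times. The errors add up to $6\delta j^2+2\delta j^2=2^{-j}$. Hence a unitary conjugate $\theta_{j+1}$ of $\theta$ satisfies \eqref{eq:inter}.

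{\bf Step 2.} By \eqref{eq:inter},
\[ w_{j+3}u(\theta_{j+2})u(\alpha_j)=w_{j+3}u(\alpha_{j+1})u(\theta_j)=w_{j+1}u(\theta_j). \]
So the prescription $w_j\xi\mapsto w_{j+1}u(\theta_j)\xi$ defines an isometry $T\colon\cF(\fh_A)\to\cF(\fh_B)$ for odd $j$, and an isometry $T'$ in the opposite direction for even $j$. Again by \eqref{eq:inter}, $T'T=\mathbf 1$ and $TT'=\mathbf 1$.

{\bf Step 3.} Let $b=\beta_j(F)$ with $j$ odd and $F\in L_R$. For odd $k\geq j$ we have $b=\beta_k(F_k)$ with $F_k\in L_R$ and $F_{k+2}=\alpha_k(F_k)$. Put $b_k:=\beta_{k+1}\theta_k(F_k)\in\cA_B$. For $k\geq R$, comparison with $\theta_{k+2}\theta_{k+1}\theta_k(F_k)$ gives
\[ \|b_{k+2}-b_k\|=\|\theta_{k+2}\alpha_k(F_k)-\alpha_{k+1}\theta_k(F_k)\|\leq2^{-k}+2^{-k-1}. \]
Thus $b_k$ converges to some $b'\in\cA_B$. Moreover,
\[ w_k^*T^*b_k(p)Tw_k=u(\theta_k)^*\theta_k(F_k)(p)u(\theta_k)=F_k(p)=w_k^*b(p)w_k. \]
As $w_kw_k^*\to\mathbf 1$ strongly, we conclude that $b'(p)=Tb(p)T^*$ for all $p$. These elements $b$ are dense in $\cA_A$ by Proposition~\ref{prop:limit}, so that $T\cA_AT^*\subseteq\cA_B$. The same argument with even indices gives $T^*\cA_BT\subseteq\cA_A$.
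\end{proof}

\begin{cor}\label{cor:equiv}
If $S_A=S_B$, then there is a bijection $\Rep(A)\to\Rep(B)$ that preserves the underlying Hilbert spaces, the intertwining operators, the generated von Neumann algebras, the supports and $\inf\Spec(H)$. It maps each Fock representation $\pi_p$ of $G_A$ to one equivalent to the Fock representation $\pi_p$ of $G_B$.
\end{cor}

\begin{proof}
Map $\tilde\pi$ to $\tilde\pi\circ\Theta^{-1}$, and use Theorem~\ref{thm:host} and Remark~\ref{rem:supp}.
\end{proof}

For one-parameter groups we can also treat isomorphisms that move the ideals.

\begin{thm}[Classification Theorem]\label{thm:class}
Let $A,B\geq0$ be injective selfadjoint operators on non-zero separable Hilbert spaces. Then $\cA_A\cong\cA_B$ if and only if $S_B=\kappa S_A$ for some $\kappa>0$. Thus the isomorphism classes of host algebras correspond bijectively to the closed submonoids of $[0,\infty[$ modulo scaling.
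\end{thm}

\begin{proof}
The map $b\mapsto b(\cdot/\kappa)$ is an isomorphism $\cA_A\to\cA_{\kappa A}$, and $S_{\kappa A}=\kappa S_A$. So the condition is sufficient by Theorem~\ref{thm:iso}. All closed submonoids occur by Example~\ref{ex:monoid}.

Conversely, let $\Theta\colon\cA_A\to\cA_B$ be an isomorphism. By Proposition~\ref{prop:ideals}, there is a bijection $h$ of $C=[0,\infty[$ with $\Theta(I_{\{p\}})=I_{\{h(p)\}}$. It satisfies
\[ \|\Theta(b)(h(p))\|=\|b(p)\|\quad\text{ and }\quad h(p+S_A)=h(p)+S_B. \]
For either algebra, the functions $p\mapsto\|b(p)\|$ are continuous on $[0,\infty]$ and separate its points, so that they determine the usual topology. Hence $h$ is a homeomorphism. It is therefore increasing, with $h(0)=0$ and $h(S_A)=S_B$.

If $S_A$ is $\{0\}$ or $[0,\infty[$, then $S_B=S_A$. Otherwise $S_A$ and $S_B$ have smallest positive elements $m_A$ and $m_B$, and $h(p+m_A)=h(p)+m_B$. It follows that $h(p)/p\to\kappa:=m_B/m_A$ for $p\to\infty$. Let $s\in S_A$. The continuous periodic function $p\mapsto h(p+s)-h(p)$ takes its values in $S_B$, so that its range is a compact interval $J\subseteq S_B$. This interval contains the means
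\[ \frac1n\sum_{k=0}^{n-1}\big(h(ks+s)-h(ks)\big)=\frac{h(ns)}n, \]
hence also their limit $\kappa s$. Thus $\kappa S_A\subseteq S_B$, and equality follows by symmetry.
\end{proof}

\begin{ex}
The operators $\sqrt{m^2-\Delta}$, $m>0$, on $L^2(\R^n)$ have the essential monoid $\{0\}\cup[m,\infty[$. So their host algebras are isomorphic for all $m$ and $n$. For operators with a gap, the essential spectra $\{1\}$ and $\{1,2\}$ lead to isomorphic host algebras, whereas $\{2,3\}$ leads to a different one.
\end{ex}

\section{Oscillator groups without a spectral gap}\label{sec:4}

We now identify the algebra that occurs in the absence of a gap. We use three results from the structure theory of $C^*$-algebras.
\begin{description}
\item[\rm(R1)] A separable $C^*$-algebra $\cA$ satisfies $\cA\cong\cA\otimes\cO_2$ if there are unital homomorphisms $\psi_j\colon\cO_2\to M(\cA)$ with $\|[\psi_j(y),b]\|\to0$ for all $y\in\cO_2$ and $b\in\cA$ \cite[Thm.~7.2.2]{Ro02}.
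\item[\rm(R2)] For two separable, nuclear, stable, $\cO_2$-absorbing $C^*$-algebras, every homeomorphism of the primitive ideal spaces is induced by an isomorphism. This is Kirchberg's Theorem (\cite{Ki00}, \cite{Ga20}).
\item[\rm(R3)] R\o rdam's algebra $\cA_{[0,1]}$ is separable, nuclear, stable and $\cO_2$-absorbing. Its primitive ideal space is $[0,1[$, with the open sets $[0,r[$, $0\leq r\leq1$ (\cite{Ro04}, \cite[\S6]{KR05}).
\end{description}

\begin{lem}\label{lem:O2}
If $0\in\Spec(A)$, then $\cA_A\cong\cA_A\otimes\cO_2$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:diag} and Lemma~\ref{lem:tail}(b), $S_A$ contains a ray. By Theorem~\ref{thm:iso} we may replace $A$ by the tuple of Example~\ref{ex:monoid}(b). It has eigenvalues of infinite multiplicity and arbitrarily small norm.

Fix $j\in\N$. Choose such an eigenvalue $\lambda$ with $|\lambda|\leq j^{-2}$, an integer $m\geq j/|\lambda|$, and $m$ indices $k>j$ with $\lambda_k=\lambda$. The Fock space of these $m$ modes is a tensor factor of $\cF$. We enumerate its occupation number basis $x_1,x_2,\dots$ in such a way that the particle number $N_l$ of $x_l$ is non-decreasing, and put
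\[ s_1x_l:=x_{2l-1},\qquad s_2x_l:=x_{2l}. \]
These are isometries with $s_1s_1^*+s_2s_2^*=\mathbf 1$. They act on a tensor factor of $\cF_n$ for all large $n$, so that they lie in $M(\cA_A)$ by Proposition~\ref{prop:limit}. Let $\psi_j\colon\cO_2\to M(\cA_A)$ be the corresponding homomorphism.

There are $\binom{N+m}{m}$ basis vectors with at most $N$ particles. For $N<m$ we have
\[ \binom{N+1+m}{m}=\frac{N+1+m}{N+1}\binom{N+m}{m}\geq2\binom{N+m}{m}. \]
Hence $s_1$ and $s_2$ never lower the particle number, and they raise it by at most $1$ when $N_l<m$.

Now let $F\in L_j$. By \eqref{eq:iota}, $\iota_j(F)(p)$ is block diagonal for the basis $(x_l)$. The blocks are of the form $\tilde F(p+N_l\lambda)$, where $\tilde F$ has Lipschitz constant at most $j$ and vanishes for $|p|\geq j$. In particular, the blocks with $N_l\geq m$ vanish. It follows that
\[ \|[s_i,\iota_j(F)]\|\leq j|\lambda|\leq1/j\quad\text{ for } i=1,2. \]
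The sets $\iota_j(L_j)$ are selfadjoint and increasing, and their union is dense in $\cA_A$. So (R1) applies.
\end{proof}

\begin{thm}\label{thm:gapless}
For an admissible tuple $A$, the following are equivalent:
\begin{description}
\item[\rm(a)] $0\in\Spec(A)$.
\item[\rm(b)] $\cA_A\cong\cA_A\otimes\cO_2$.
\item[\rm(c)] $\cA_A$ is not of type {\rm I}.
\end{description}
In this case $\cA_A$ is the unique separable, nuclear, stable, $\cO_2$-absorbing $C^*$-algebra whose primitive ideal space is $C$, with the closed $S_A$-invariant subsets as closed sets. For $d=1$, these conditions are also equivalent to
\begin{description}
\item[\rm(d)] $\cA_A$ is isomorphic to R\o rdam's algebra $\cA_{[0,1]}$.
\end{description}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) is Lemma~\ref{lem:O2}, and (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a): If $A$ has a gap, then Lemma~\ref{lem:gap} shows that each $\pi(G_A)''$ is the tensor product of $B(\cF)$ with the abelian von Neumann algebra generated by $Q$. It is therefore of type~I.

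The characterization of $\cA_A$ follows from Propositions~\ref{prop:limit} and \ref{prop:ideals} and (R2). For $d=1$, (a) implies $S_A=[0,\infty[$. The open subsets of $\Prim(\cA_A)$ are then the intervals $[0,E[$, $0\leq E\leq\infty$. So (d) follows from (R2) and (R3). Finally, (d)$\Rightarrow$(b) is part of (R3).
\end{proof}

\begin{cor}\label{cor:reps}
Suppose that $0\in\Spec(A)$.
\begin{description}
\item[\rm(a)] If $\pi,\pi'\in\Rep(A)$ act on separable Hilbert spaces and have the same support, then there are unitaries $y_n$ with
\[ \|y_n\pi(g)\varphi(P)y_n^*-\pi'(g)\varphi(P')\|\to0\quad\text{ for all } g\in G_A,\ \varphi\in C_0(C). \]
For $d=1$, the hypothesis on the supports means that $\inf\Spec(H)=\inf\Spec(H')$.
\item[\rm(b)] For each irreducible $\pi\in\Rep(A)$ there are a unique $p\in C$ and an approximately inner automorphism $\alpha$ of $\cA_A$ with $\tilde\pi\cong\tilde\pi_p\circ\alpha$.
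\item[\rm(c)] Let $\cR$ be a simple, separable, nuclear $C^*$-algebra and $p\in C$. The non-zero non-degenerate representations $\sigma$ of $\cR$ correspond to representations $\pi_\sigma\in\Rep(A)$ with support $p+S_A$, in such a way that the intertwiner spaces are preserved and $\pi_\sigma(G_A)''=B(\cF)\overline\otimes\sigma(\cR)''$.
\end{description}
\end{cor}

\begin{proof}
(a) Every ideal of a quotient of $\cA_A$ absorbs $\cO_2$, so that the images of $\tilde\pi$ and $\tilde\pi'$ contain no non-zero compact operator. Two non-degenerate separable representations with this property and with the same kernel are approximately unitarily equivalent by Voiculescu's Theorem \cite{Vo76}. The last sentence follows from Remark~\ref{rem:supp}.

(b) By Proposition~\ref{prop:ideals}, $\ker\tilde\pi=\ker\tilde\pi_p$ for a unique $p$. Approximately inner automorphisms preserve all closed ideals, so that no other $p$ is possible. By \cite{KOS03}, two pure states of a separable $C^*$-algebra whose GNS representations have the same kernel are conjugate under an approximately inner automorphism.

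(c) The map $I\mapsto I\otimes\cR$ is an isomorphism of ideal lattices. By (R2) it is induced by an isomorphism $\Psi\colon\cA_A\to\cA_A\otimes\cR$. We put $\tilde\pi_\sigma:=(\tilde\pi_p\otimes\sigma)\circ\Psi$.
\end{proof}

For the CAR algebra $\cR$, part (c) shows that factor representations of types ${\rm II}_\infty$ and ${\rm III}$, as known for massless fields from \cite{DS82} and \cite{DFG84}, exist for every oscillator group without a gap.

\begin{ex}\label{ex:fields}
Let $C$ be the closed forward light cone in Minkowski space of dimension $d\geq2$, and let $A$ be the energy-momentum on the one-particle space of a free Bose field. Then $\Rep(A)$ consists of the smooth translation covariant representations of the field that obey the spectrum condition.

Suppose that the field contains a massless particle, in the sense that $\Spec(A)$ contains the boundary of $C$. The boundary points near $0$ generate $C$ as a monoid, so that $S_A=C$. By Theorem~\ref{thm:iso}, all these fields have the same host algebra, regardless of helicities, multiplicities and additional massive particles. By Theorem~\ref{thm:gapless} and Remark~\ref{rem:supp}, it is the unique separable, nuclear, stable, $\cO_2$-absorbing algebra whose ideals correspond to the closed sets $X\subseteq C$ with $X+C=X$. The bijection of Corollary~\ref{cor:equiv} then preserves the energy-momentum spectrum. For example, it matches the infrared representations of the free photon field with those of the massless scalar field.

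For particles of a single mass $m>0$, we have
\[ S_A=\{0\}\cup\{p\in C\colon p^2=m^2\}\cup\{p\in C\colon p^2\geq4m^2\}, \]
where $p^2$ is the Minkowski square. The host algebra is then of type~I and does not depend on the spin.
\end{ex}

\end{document}
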